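\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand*\rmd{\mathop{}\!\mathrm{d}}
\newcommand{\ddt}{\frac{\rmd}{\rmd t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tu}{\tilde u}
\newcommand{\mC}{\mathtt{C}}
\newcommand{\mD}{\mathtt{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\La}{\Lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jt}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\asmp}[1]{{$(\mathfrak{#1})$}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
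\newtheorem{remark}[lem]{Remark}

\begin{document}

\title[Balance laws with one undamped family]{A Short Proof of Global Existence and Decay for Hyperbolic Balance Laws with One Undamped Family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qu and Wang proved three theorems on global existence and decay for hyperbolic balance laws in $\R^d$, $d\ge2$, in which one degenerate eigen-family fails the Kawashima condition. We prove all three by a single short argument, with fewer hypotheses and a larger range of decay estimates. The system is written with the material derivative of the undamped family, and the source term is taken as a coordinate. The high frequencies then require one energy identity, and the low frequencies require only the H\"older and Hausdorff--Young inequalities.
\end{abstract}

\maketitle

\section{Introduction}

We study small solutions $u:[0,\infty)\times\R^d\to\R^n$, $d\ge2$, of
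\begin{equation}\label{sys}
\p_tG(u)+\sum_{k=1}^d\p_kF^k(u)=S(u),\qquad u|_{t=0}=u_0,
\end{equation}
where $G,F^k,S$ are smooth, $G(0)=S(0)=0$, and $\nabla G$ is invertible. With $A^k=(\nabla G)^{-1}\nabla F^k$ and $Q=(\nabla G)^{-1}S$, the equation becomes
\[
\p_tu+\sum_{k=1}^dA^k(u)\p_ku=Q(u).
\]
For $\omega\in\mathbb S^{d-1}$, let $\lambda_i(u,\omega)$, $l_i(u,\omega)$ and $r_i(u,\omega)$ be the eigenvalues and the dual bases of left and right eigenvectors of $A(u,\omega)=\sum_k\omega_kA^k(u)$. Fix $2\le r<n$, and split vectors $y\in\R^n$ as
\[
y=(y_1,y^\flat)=(y_1,y^\mC,y^\mD)\in\R\times\R^{r-1}\times\R^{n-r}.
\]
The source is assumed to have the form $Q=(0,0,Q^\mD)$ and to dissipate an entropy in the sense of Yong \cite{Y}:
\begin{itemize}
\item[\asmp{A1}] The matrix $\Theta^\mD=\nabla_{u^\mD}Q^\mD(0)$ is invertible.
\item[\asmp{A2}] There are smooth functions $\bar\eta(G)$ and $\bar\psi^k(G)$ with $\nabla_G^2\bar\eta>0$ and $(\nabla_G\bar\psi^k)^T=(\nabla_G\bar\eta)^T\nabla_GF^k$.
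\item[\asmp{A3}] The function $\eta(u)=\bar\eta(G(u))-\bar\eta(0)-\nabla_G\bar\eta(0)\cdot G(u)$ satisfies $\nabla\eta\cdot Q\le-c_e|Q|^2$ with $c_e>0$.
\end{itemize}

The Kawashima condition \cite{SK} asks that no eigenvector of $A(0,\omega)$ lie in $\ker\nabla Q(0)$. When it holds, small solutions are global \cite{HN,Y} and decay like solutions of the heat equation \cite{BHN}. This theory has since been extended to critical Besov spaces \cite{XK,CD,SXZ}. The condition fails for damped adiabatic gas flow, whose specific entropy is merely transported. Various classes of systems for which it fails are treated in \cite{Z,MN,BZ,BN}.

Qu and Wang \cite{QW} considered general systems in which exactly one family fails the condition:
\begin{itemize}
\item[\asmp{A4}] For every $\omega\in\mathbb S^{d-1}$, the eigenvectors of $A(0,\omega)$ that lie in $\ker\nabla Q(0)$ are precisely the nonzero multiples of $r_1(0,\omega)$.
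\end{itemize}
They obtained three global existence theorems under degeneracy conditions on that family. We know of no other proof of these theorems, and our purpose is to give a simpler one. No result of \cite{QW} is used. Apart from elementary analysis, we rely only on local existence and on the three calculus inequalities stated in Appendix \ref{tools}.

We write $\norm{\cdot}_m$ for the norm of $L^m(\R^d)$, $m'$ for the conjugate exponent, $\hat f$ for the unitary Fourier transform, $\La=(-\Delta)^{1/2}$, and $\jt t=1+t$. The constants $c,C>0$ and those implied by $\ls$ depend only on the system and on the parameters $\ell,p,q$ below.

\section{Main results}

The undamped family is assumed to be isotropic:
\begin{itemize}
\item[\asmp{B}] $r_1(u,\omega)=r_1(u)$ is smooth and independent of $\omega$.
\end{itemize}
As in \cite{QW}, we normalize the unknown linearly so that
\begin{equation}\label{normal}
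\nabla Q(0)=\operatorname{diag}(0,0,\Theta^\mD),\qquad r_1(0)=e_1.
\end{equation}
To do so, replace $u^\mD$ by $(\Theta^\mD)^{-1}\nabla Q^\mD(0)u$. Then $r_1^\mD(0)=0$ by \asmp{A4}, and a linear change of the first $r$ variables gives $r_1(0)=e_1$.

The \emph{partially normalized coordinates} $\tu$ of \cite{QW} straighten the vector field $r_1$. They are defined near $0$ by
\[
\frac{\p u}{\p\tu_1}=r_1(u),\qquad u|_{\tu_1=0}=(0,\tu^\flat),
\]
and $\p u/\p\tu=I$ at the origin. For $\ell>d/2+1$ and $1\le p\le2$, $p<d$, put
\[
p^*=\min\Big\{2,\frac{dp}{d-p}\Big\},\qquad
K_0=\norm{u_0}_{H^\ell}+\norm{\tu_0^\mC}_p+\norm{\tu_0^\mD}_{p^*}.
\]

The first theorem assumes degeneracy along a single curve:
\begin{itemize}
\item[\asmp{WD}] $Q$ and $\lambda_1(\cdot,\omega)$, $\omega\in\mathbb S^{d-1}$, are constant on the integral curve of $r_1$ through $0$.
\end{itemize}

\begin{thm}\label{thm1}
Assume \asmp{A1}--\asmp{A4}, \asmp{B} and \asmp{WD}. Let $d\ge3$, $\ell>d/2+1$, $1\le p\le2$ and $p<d/2$, and set $s_*=d/2$. There is $\eps_0>0$ such that, if $K_0\le\eps_0$, then \eqref{sys} has a unique solution $u\in C([0,\infty);H^\ell)\cap C^1([0,\infty);H^{\ell-1})$. For all $t\ge0$ it satisfies
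\begin{gather}
\norm{u(t)}_{H^\ell}^2+\int_0^t\Big(\norm{\tu^\mD}_{H^\ell}^2+\norm{\La\tu^\mC}_{H^{\ell-1}}^2\Big)\rmd\tau\le CK_0^2,\label{T1}\\
\norm{\La^s\tu^\mC(t)}_{H^{\ell-s}}\le CK_0\jt t^{-\frac d2(\frac1p-\frac12)-\frac s2},\qquad 0\le s\le s_*,\label{T2}\\
\norm{\La^s\tu^\mD(t)}_{H^{\ell-s}}\le CK_0\jt t^{-\frac d2(\frac1p-\frac12)-\frac{s+1}2},\qquad 0\le s\le s_*-1.\label{T3}
\end{gather}
\end{thm}

The second theorem assumes degeneracy along all the curves:
\begin{itemize}
\item[\asmp{D}] $Q$ and $\lambda_1(\cdot,\omega)$, $\omega\in\mathbb S^{d-1}$, are constant on every integral curve of $r_1$.
\end{itemize}

\begin{thm}\label{thm2}
Assume \asmp{A1}--\asmp{A4}, \asmp{B} and \asmp{D}. Let $d\ge2$, $\ell>d/2+1$, $1\le p\le q\le2$ and $q<d$. Then the conclusion of Theorem \ref{thm1} holds with $s_*=d/2+1$, and with $K_0$ replaced throughout by $\widetilde K_0=K_0+\norm{\tu_{0,1}}_q$.
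\end{thm}

\begin{remark}
Theorem \ref{thm1} contains \cite[Theorem 1]{QW}. Theorem \ref{thm2} contains \cite[Theorem 3]{QW}, and its case $q=2$, in which $\widetilde K_0\ls K_0$, contains \cite[Theorem 2]{QW}. Three hypotheses of \cite{QW} are not needed here: the isotropy of $l_1$, the condition $l_1(0)\nabla Q(0)=0$, and the restriction $p<2d/(d+6-2\ell)$ for $\ell\le3$. Moreover, the decay estimates in \cite{QW} exclude the endpoints $s_*$ and $s_*-1$, and carry further upper bounds on $s$ in terms of $p,q,\ell$. Here $\eps_0$ and $C$ are uniform on the closed ranges of $s$.
\end{remark}

\begin{remark}
In \cite{QW}, \asmp{A4} is written as $\nabla Q(0)r_1=0$ and $\nabla Q(0)r_j\ne0$ for $j\ge2$. At a multiple eigenvalue this has to be required of every choice of $r_2,\dots,r_n$. That is our formulation, and it is the one used in \cite[Section 4.2]{QW}. Requiring it of just one choice would make the theorems false. For example, $\p_tu=(0,0,-u_3)$ admits the eigenvectors $e_1,\ e_2+e_3,\ e_3$, but $u_2$ does not decay.
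\end{remark}

We keep from \cite{QW} the coordinates $\tu$, the plan of closing the energy estimate by a time-integrable decay rate, and the use of an $L^q$ bound on the undamped mode. In \cite{QW} this plan is carried out with a multidimensional wave decomposition, third order expansions of the source, a scale of fractional energy functionals, the Green function analysis of \cite{BHN}, and a separate decay argument for each theorem. The following three observations make these unnecessary.

First, we subtract the undamped speed from each $A^k$. The symmetrized matrices then have zero first row and column, so the ordinary energy identity controls the undamped mode with no loss of derivatives. The same identity, applied to a Schur complement of the symmetrizer, controls the other modes.

Second, we do not expand the source, but use it as a coordinate. Under \asmp{D}, every nonlinear term is then bounded pointwise by $|v||g|$, where $v$ is the new unknown and $g$ consists of the source and the gradient of the dissipative components. Under \asmp{WD} there is one additional term, and it enters only the damped equations.

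Third, we measure the low frequencies in Lebesgue norms of the Fourier transform. Pointwise bounds on the nonlinearity then suffice. All cases reduce to one convolution integral, and the hypotheses on $p$ and $q$ say that two exponents in it exceed $1$.

The other ingredients are known. Lemma \ref{comp} is the Lyapunov inequality of \cite{UKS,SK}, proved with an explicit compensating matrix as in \cite{H}. Lemma \ref{lin} is a form of the block estimates of \cite{BHN}, with a direct proof. Inequality \eqref{damp} is a damping estimate of the kind used in \cite{MZ} and \cite{QW}. Treating the source as an unknown is common in relaxation problems; compare the damped mode of \cite{CD}.

Section \ref{struct} contains the algebra, and Section \ref{nonlin} sets up the a priori norm. The energy and decay estimates are proved in Sections \ref{energy} and \ref{decay} and combined in Section \ref{end}. The two theorems are treated together, with the convention that $q=2$ under \asmp{WD}. We write $\eps=\widetilde K_0$ and assume that it is small.

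\section{Structural analysis}\label{struct}

\subsection{A normal form}
The symbol $\cO(v)$ denotes any smooth matrix-valued function of $v$ that vanishes at $v=0$. For damped gas flow, the variables $z,a,b$ below are essentially the entropy, the pressure and the velocity.

\begin{lem}\label{form}
Near $0$ there are coordinates $v=(z,w)=(z,a,b)\in\R\times\R^{r-1}\times\R^{n-r}$ of the form
\begin{equation}\label{coord}
z=\zeta\cdot(\tu_1,\tu^\mC),\qquad a=C_1\tu^\mC,\qquad b=C_2\tu^\mD+\cO(\tu^\flat)\tu^\flat,
\end{equation}
with $\zeta\in\R^r$, $\zeta_1\neq0$, and $C_1,C_2$ constant invertible matrices, in which \eqref{sys} reads
\begin{equation}\label{veq}
D_tv+\sum_kB^k(v)\p_kv=L(v)\big(b+h(v)\big),\qquad D_t=\p_t+\lambda(v)\cdot\nabla.
\end{equation}
The coefficients are smooth and have the following properties.

$(i)$ $B^k(v)e_1=0$. There is a smooth symmetric matrix $\Sigma(v)$, with $\Sigma(0)=I$, such that every $\Sigma B^k$ is symmetric.

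$(ii)$ $L(0)b=(0,0,\Gamma b)$, where $\Gamma b\cdot b\le-c_0|b|^2$ and $c_0>0$.

$(iii)$ The lower right $(n-1)\times(n-1)$ block $\cA(\xi)$ of $(\lambda(0)\cdot\xi)I+\sum_k\xi_kB^k(0)$ is symmetric. For $\xi\ne0$ it has no eigenvector of the form $(a,0)$.

$(iv)$ Under \asmp{WD}, $h=\cO(v)w$ and $\lambda(v)-\lambda(0)=(\nabla_w\lambda(0)+\cO(v))w$. Under \asmp{D}, $h=0$ and $\lambda$ depends only on $w$.
\end{lem}

\begin{proof}
Differentiating the identity in \asmp{A2} shows that $\nabla_G^2\bar\eta\,\nabla_GF^k$ is symmetric. Hence $\Sigma_u=(\nabla G)^T\nabla_G^2\bar\eta\,\nabla G$ is positive definite and every $\Sigma_uA^k$ is symmetric. Also $\nabla\eta(0)=0$ and $\nabla^2\eta(0)=\Sigma_u(0)$. By \eqref{normal}, the quadratic part of \asmp{A3} is
\begin{equation}\label{quad}
\Sigma_u(0)y\cdot(0,0,\Theta^\mD y^\mD)\le-c_e|\Theta^\mD y^\mD|^2,\qquad y\in\R^n.
\end{equation}
The left side is affine in $(y_1,y^\mC)$ and bounded above, so it does not depend on $(y_1,y^\mC)$. By \asmp{A1}, $\Sigma_u(0)$ is therefore block diagonal with blocks of sizes $r$ and $n-r$. Completing the square in $y_1$ gives
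\[
\Sigma_u(0)y\cdot y=\big(\zeta\cdot(y_1,y^\mC)\big)^2+|C_1y^\mC|^2+|C_2y^\mD|^2.
\]
Define $z$ and $a$ by \eqref{coord}, and define $b$ and $h$ by
\[
b=C_2(\Theta^\mD)^{-1}Q^\mD(0,\tu^\flat),\qquad b+h=C_2(\Theta^\mD)^{-1}Q^\mD(u).
\]
Then \eqref{coord} holds, and $\tu\mapsto v$ and $\tu^\flat\mapsto w$ are local diffeomorphisms. In particular, the integral curves of $r_1$ are the lines $w=\text{const}$.

Let $J=\p v/\p u$, and define $\lambda=(\lambda^1,\dots,\lambda^d)$ by $A^kr_1=\lambda^kr_1$. Then \eqref{veq} and $(i)$ hold with
\[
B^k=JA^kJ^{-1}-\lambda^kI,\qquad \Sigma=J^{-T}\Sigma_uJ^{-1},\qquad Lb=J(0,0,\Theta^\mD C_2^{-1}b).
\]
Property $(ii)$, with $\Gamma=C_2\Theta^\mD C_2^{-1}$, follows from \eqref{quad}. By $(i)$, $B^k(0)$ is symmetric with zero first row and column. Thus an eigenvector $(a,0)$ of $\cA(\omega)$ would give an eigenvector $J(0)^{-1}(0,a,0)$ of $A(0,\omega)$ which lies in $\ker\nabla Q(0)$ and is not parallel to $r_1(0)$. This is excluded by \asmp{A4}, and $(iii)$ follows.

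Finally, $h$ vanishes on $\{\tu_1=0\}$. Under \asmp{D}, $h$ and $\lambda$ do not depend on $\tu_1$, which gives $(iv)$. Under \asmp{WD}, $h$ and $\lambda-\lambda(0)$ vanish on the transversal line $\{w=0\}$. Hence $\nabla h(0)=0$, and $(iv)$ follows from Taylor's formula in $w$.
\end{proof}

Put
\[
g=(\nabla w,b,h),\qquad \Pi w=(0,b),\qquad \Theta w=(0,\Gamma b),\qquad \cG(\xi)=\Theta-\ii\cA(\xi).
\]
The term $B^k\p_kv$ contains no derivative of $z$, and the first rows of $B^k(0)$ and $L(0)$ vanish. So \eqref{veq} gives
\begin{gather}
|D_tv|\ls|g|,\qquad D_tz=\cO(v)g,\label{zeq}\\
\p_t\hat w=\cG\hat w+\hat N,\qquad N=N_0+N_1,\quad N_0=\cO(v)g,\quad N_1=(0,\Gamma h)=\Pi N_1.\label{weq}
\end{gather}
At $t=0$, the quadratic term in \eqref{coord} has norm $O(\eps^2)$ in $L^1\cap L^2$. Since $p\le q\le2$, it follows from \eqref{coord} and \eqref{moser} that
\begin{equation}\label{data}
\norm{v_0}_{H^\ell}+\norm{z_0}_q+\norm{a_0}_p+\norm{b_0}_{p^*}\ls\eps.
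\end{equation}

\subsection{The compensating matrix}
Let $\chi(\xi)=|\xi|^2/(1+|\xi|^2)$, and let $(\cdot,\cdot)_{\mathbb C}$ be the Hermitian product.

\begin{lem}\label{comp}
There is a measurable Hermitian matrix $\cK(\xi)$, with $|\cK(\xi)|\le\frac12\min\{1,|\xi|^{-1}\}$, such that
\begin{equation}\label{lyap}
2\re\big((I+\cK)\cG y,y\big)_{\mathbb C}\le-c\big(|\Pi y|^2+\chi|y|^2\big),\qquad y\in\mathbb C^{n-1}.
\end{equation}
\end{lem}

\begin{proof}
Fix $\omega\in\mathbb S^{d-1}$, and let $\cA(\omega)=\sum_i\theta_i\pi_i$ be the spectral decomposition, with distinct $\theta_i$. The real matrix $K=\sum_{i\ne j}(\theta_i-\theta_j)^{-1}\pi_i\Pi\pi_j$ is skew-symmetric, and
\[
K\cA(\omega)-\cA(\omega)K+\Pi=\sum_i\pi_i\Pi\pi_i.
\]
The right side is positive definite by Lemma \ref{form}$(iii)$. With $K$ held fixed, the left side stays positive definite for nearby $\omega$. By compactness there is a measurable $K(\omega)$, taking finitely many values, for which the left side is at least $cI$ on the whole sphere.

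Put $\cK=-\ii\delta|\xi|(1+|\xi|^2)^{-1}K(\xi/|\xi|)$. The left side of \eqref{lyap} is then at most
\[
-2c_0|\Pi y|^2+\delta\chi\big(|\Pi y|^2-c|y|^2\big)+C\delta\chi^{1/2}|\Pi y||y|.
\]
For small $\delta>0$, Young's inequality gives \eqref{lyap}.
\end{proof}

\section{Nonlinear estimates}\label{nonlin}

Let $m_*=d$ under \asmp{WD} and $m_*=\infty$ under \asmp{D}. Define
\[
\alpha_m=\frac d2\Big(\frac1p-\frac1m\Big),\qquad
\gamma=\alpha_{m_*}+\frac12,\qquad
\beta=\frac d{2q}+\frac12,\qquad
\frac1{\rho_*}=\frac1q+\frac1{m_*}.
\]
Thus $\gamma=\alpha_\infty$ under \asmp{WD} and $\gamma=\alpha_\infty+\frac12$ under \asmp{D}. The hypotheses of either theorem give
\begin{equation}\label{exps}
\gamma>1,\qquad\beta>1,\qquad1\le\rho_*\le2,\qquad
\gamma=\alpha_{\rho_*}+\beta=\alpha_2+\frac{s_*}2<\alpha_2+\frac\ell2.
\end{equation}

Let $v\in C([0,T];H^\ell)\cap C^1([0,T];H^{\ell-1})$ solve \eqref{veq}. Its low frequencies are measured by
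\begin{equation}\label{M0}
M_0=\sup\ \jt t^{\mu}\norm{|\xi|^s\Pi^i\hat w(t)}_{L^{m'}(|\xi|\le1)},\qquad
\mu=\min\Big\{\gamma,\ \alpha_m+\frac{s+i}2\Big\}.
\end{equation}
Here $\Pi^0=I$, and the supremum is over $t\le T$, $0\le s\le\ell$, $2\le m\le\infty$ and $i\in\{0,1\}$. The full a priori norm is
\[
M=M(T)=M_0+\sup_{t\le T}\Big(\norm v_{H^\ell}+\norm z_q+\jt t^\gamma\norm{\La^\ell w}_2\Big).
\]
In Sections \ref{nonlin}--\ref{decay} we assume that $M$ is less than a small fixed constant. We write $\La^\ell\lambda$ for $\La^\ell(\lambda(v)-\lambda(0))$.

\begin{lem}\label{non}
For $t\le T$ and $2\le m\le\infty$,
\begin{gather}
\norm w_m\ls M\jt t^{-\alpha_m},\qquad\norm g_m\ls M\jt t^{-\min\{\gamma,\,\alpha_m+1/2\}},\label{n1}\\
\norm{\nabla_x\lambda}_\infty+\norm{\La^\ell\lambda}_2\ls M\jt t^{-\gamma},\qquad
\norm h_{H^\ell}+\norm N_{H^{\ell-1}}\ls M^2\jt t^{-\gamma}.\label{n2}
\end{gather}
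Moreover,
\begin{align}
\norm{\,|v||g|\,}_\rho&\ls M^2\jt t^{-\alpha_\rho-\beta},&&1\le\rho\le\rho_*,\label{n3}\\
\norm h_\rho&\ls M^2\jt t^{-\alpha_\rho+1/2-\beta},&&1\le\rho\le2.\label{n4}
\end{align}
\end{lem}

\begin{proof}
Since $\ell>d/2+1$, H\"older's inequality gives
\[
\norm{|\xi|\hat w}_{L^{m'}(|\xi|>1)}\ls\norm{\La^\ell w}_2\le M\jt t^{-\gamma}.
\]
Together with \eqref{M0} and the Hausdorff--Young inequality, this proves \eqref{n1} for $w$ and for the components $\nabla w$ and $b$ of $g$. Since $\alpha_2+\ell/2>\gamma$, we also have $\norm{\La^{\ell-1}b}_2\ls M\jt t^{-\gamma}$.

By \eqref{prod} and \eqref{moser}, for $\sigma\in\{\ell-1,\ell\}$,
\begin{equation}\label{tame}
\norm{\cO(v)f}_{H^\sigma}\ls M\big(\norm f_\infty+\norm{\La^\sigma f}_2\big).
\end{equation}
Under \asmp{WD} we have $\norm w_{W^{1,\infty}}+\norm{\La^\ell w}_2\ls M\jt t^{-\gamma}$, so the bounds on $\lambda$ and $h$ in \eqref{n2} follow from Lemma \ref{form}$(iv)$ and \eqref{tame}. Under \asmp{D} they follow from $h=0$, $\lambda=\lambda(w)$ and \eqref{moser}. The bound on $h$ completes \eqref{n1}. It also gives $\norm g_\infty+\norm{\La^{\ell-1}g}_2\ls M\jt t^{-\gamma}$, and then \eqref{tame} gives the bound on $N$.

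For \eqref{n3}, put $1/m_1=1/\rho-1/q$ and $1/m_2=1/\rho-1/2$. Both $m_1$ and $m_2$ lie in $[2,m_*]$, where the exponent of $g$ in \eqref{n1} is $\alpha_m+1/2$. Hence
\[
\norm{\,|v||g|\,}_\rho\le\norm z_q\norm g_{m_1}+\norm w_2\norm g_{m_2}
\ls M^2\jt t^{-\alpha_\rho-\frac12}\Big(\jt t^{-\frac d{2q}}+\jt t^{-\frac d{2p}}\Big).
\]
As $p\le q$, this is \eqref{n3}. Estimate \eqref{n4} is trivial under \asmp{D}. Under \asmp{WD} we have $\beta=d/4+1/2$ and $\norm h_\rho\ls\norm v_2\norm w_{m_2}\ls M^2\jt t^{-\alpha_\rho-d/4}$ for $1\le\rho\le2$.
\end{proof}

\section{Energy estimates}\label{energy}

\subsection{The highest derivatives}

\begin{prop}\label{top}
For $t\le T$,
\[
\norm{\La^\ell v}_2^2+\jt t^{2\gamma}\norm{\La^\ell w}_2^2\ls\eps^2+M_0^2+M^3.
\]
\end{prop}

\begin{proof}
Put $V=\La^\ell v$ and $W=\La^\ell w$. Applying $\La^\ell$ to \eqref{veq} gives
\begin{gather*}
D_tV+\sum_kB^k\p_kV=(0,\Theta W)+R,\\
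R=-\sum_k[\La^\ell,\lambda^k]\p_kv-\sum_k[\La^\ell,B^k]\p_kv+\La^\ell\big((L(v)-L(0))b+L(v)h\big).
\end{gather*}
The second sum involves only $\p_kw$, because $B^ke_1=0$. By \eqref{commutator}, \eqref{moser}, \eqref{tame} and Lemma \ref{non},
\[
\norm R_2\ls M\Big(\norm{\nabla_x\lambda}_\infty+\norm{\La^\ell\lambda}_2+\norm g_\infty+\norm W_2\Big)+\norm h_{H^\ell}\ls M^2\jt t^{-\gamma}.
\]

The symmetric matrices $\Sigma B^k$ annihilate $e_1$, so their first rows and columns vanish. The same is true of the Schur complement
\[
\Sigma_\flat=\Sigma-\Sigma_{11}^{-1}\,\Sigma e_1e_1^T\Sigma .
\]
Moreover $\Sigma_\flat(0)=\operatorname{diag}(0,I_{n-1})$, and $\Sigma_\flat B^k=\Sigma B^k$ because $e_1^T\Sigma B^k=0$. For both $P=\Sigma$ and $P=\Sigma_\flat$ we therefore have the energy identity
\[
\ddt\int PV\cdot V=\int\Big(D_tP+P\operatorname{div}\lambda+\sum_k\p_k(\Sigma B^k)\Big)V\cdot V+2\int P\big((0,\Theta W)+R\big)\cdot V.
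\]
It is justified as usual by Friedrichs mollifiers, since the coefficients are Lipschitz and $V\in C([0,T];L^2)$.

Let $Y=V$ if $P=\Sigma$, and $Y=W$ if $P=\Sigma_\flat$, so that $P$ acts only on $Y$. By \eqref{zeq} and Lemma \ref{non},
\[
|(D_tP+P\operatorname{div}\lambda)V\cdot V|\ls M\jt t^{-\gamma}|Y|^2,\qquad
|\p_k(\Sigma B^k)V\cdot V|\ls M|W|^2 .
\]
The last integrand equals $\Theta W\cdot W+O\big((M|W|+|R|)|Y|\big)$. Since $\norm Y_2\le M$ and $\norm W_2\le M\jt t^{-\gamma}$, we obtain
\begin{equation}\label{basic}
\ddt\int PV\cdot V\le2\int\Theta W\cdot W+CM^2\jt t^{-\gamma}\norm Y_2.
\end{equation}

Take first $P=\Sigma$. As $\Theta W\cdot W\le0$ and $\gamma>1$, integration gives $\norm V_2^2\ls\eps^2+M^3$.

Take next $P=\Sigma_\flat$, and set
\[
\cE=\int\Sigma_\flat V\cdot V\rmd x+\int(\cK\hat W,\hat W)_{\mathbb C}\rmd\xi .
\]
This is comparable to $\norm W_2^2$. By \eqref{weq} and $|\cK|\le|\xi|^{-1}$, the time derivative of the second integral is at most
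\[
2\re\int(\cK\cG\hat W,\hat W)_{\mathbb C}\rmd\xi+C\norm{\La^{\ell-1}N}_2\norm W_2 .
\]
Add this to \eqref{basic}, and note that $\int\Theta W\cdot W=\re\int(\cG\hat W,\hat W)_{\mathbb C}$. By \eqref{lyap} and \eqref{n2},
\[
\cE'+c\int\chi|\hat W|^2\rmd\xi\ls M^3\jt t^{-2\gamma}.
\]
Now $\chi\ge1/2$ for $|\xi|\ge1$, while $\Vert\hat W\Vert_{L^2(|\xi|\le1)}\le M_0\jt t^{-\gamma}$ by \eqref{exps} and \eqref{M0}. Hence
\begin{equation}\label{damp}
\cE'+c\,\cE\ls(M_0^2+M^3)\jt t^{-2\gamma},
\end{equation}
and Gronwall's lemma completes the proof.
\end{proof}

\subsection{$L^q$ estimates}

\begin{prop}\label{Lq}
For $t\le T$ we have $\norm z_2+\norm z_q\ls\eps+M^2$.
\end{prop}

\begin{proof}
Let $X_t$ be the flow of the $C^1$ vector field $\lambda(v)$. Then
\begin{equation}\label{flow}
z(t)\circ X_t=z_0+\int_0^t(D_tz)(\tau)\circ X_\tau\rmd\tau,\qquad
\det\nabla X_t=\exp\int_0^t(\operatorname{div}\lambda)(\tau)\circ X_\tau\rmd\tau .
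\end{equation}
The determinant is comparable to $1$, by \eqref{n2} and $\gamma>1$. In view of \eqref{zeq} and \eqref{data}, it suffices to show that $\norm{\,|v||g|\,}_\rho\ls M^2\jt t^{-\gamma}$ for $\rho=2$ and $\rho=q$. For $\rho=2$, bound the norm by $\norm v_2\norm g_\infty$. If $q<2$, then we are in the case \asmp{D}, so $q=\rho_*$ and the bound is \eqref{n3}.
\end{proof}

\section{Decay estimates}\label{decay}

In this section $s,m,i,\mu$ are as in \eqref{M0}, and all constants are uniform in them.

\subsection{Linear decay estimates}

\begin{lem}\label{lin}
Let $E(t)=e^{t\cG(\xi)}$. For $j\in\{0,1\}$ and $1\le\rho\le2$,
\[
\norm{|\xi|^s\Pi^iE(t)\Pi^j\hat f}_{L^{m'}(|\xi|\le1)}\ls\jt t^{-\mu+\alpha_\rho-j/2}\norm f_\rho .
\]
\end{lem}

\begin{proof}
Let $|\xi|\le1$. By \eqref{lyap}, $|E(t)|\ls e^{-c|\xi|^2t}$, and we may take $c\le c_0/2$. Variation of constants gives
\[
E(t)-e^{t\Theta}=-\ii\int_0^te^{(t-\tau)\Theta}\cA(\xi)E(\tau)\rmd\tau=-\ii\int_0^tE(\tau)\cA(\xi)e^{(t-\tau)\Theta}\rmd\tau .
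\]
The matrix $\Pi e^{t\Theta}=e^{t\Theta}\Pi$ has norm at most $e^{-c_0t}$. Therefore
\[
|\Pi E(t)|+|E(t)\Pi|\ls e^{-c_0t}+|\xi|e^{-c|\xi|^2t}\ls\jt t^{-1/2}.
\]
Writing $E(t)=E(t/3)^3$, we find, with a smaller $c$,
\[
|\xi|^s|\Pi^iE(t)\Pi^j|\ls\jt t^{-(s+i+j)/2}e^{-c\jt t|\xi|^2}.
\]
If $1/\theta=1/\rho-1/m$, the $L^\theta$ norm of this Gaussian is $O(\jt t^{\alpha_\rho-\alpha_m})$. The lemma follows from H\"older's inequality, $\Vert\hat f\Vert_{\rho'}\ls\norm f_\rho$, and $\mu\le\alpha_m+(s+i)/2$.
\end{proof}

\subsection{Nonlinear decay estimates}

\begin{prop}\label{low}
We have $M_0\ls\eps+M^2$.
\end{prop}

\begin{proof}
By \eqref{weq},
\[
\hat w(t)=E(t)\hat w_0+\sum_{j=0,1}\int_0^tE(t-\tau)\Pi^j\hat N_j(\tau)\rmd\tau .
\]
We multiply by $|\xi|^s\Pi^i$ and estimate each term in $L^{m'}(|\xi|\le1)$.

For the data, apply Lemma \ref{lin} to $(a_0,0)$ with $(j,\rho)=(0,p)$, and to $(0,b_0)$ with $(j,\rho)=(1,p^*)$. Since $\alpha_p=0$ and $\alpha_{p^*}\le1/2$, their contribution is $O(\eps\jt t^{-\mu})$ by \eqref{data}.

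By Lemma \ref{lin}, \eqref{n3} and \eqref{n4}, the norm of the $j$th integrand is at most
\begin{equation}\label{kernel}
CM^2\jt{t-\tau}^{\kappa-\mu}\jt\tau^{-\kappa-\beta},\qquad\kappa=\alpha_\rho-j/2 .
\end{equation}
Here we may choose any $\rho\in[1,\rho_*]$ if $j=0$, and any $\rho\in[1,2]$ if $j=1$. The term $j=1$ is present only under \asmp{WD}.

For $\tau\le t/2$ choose $\rho=1$. Then $\kappa\le0$, so $\jt{t-\tau}^\kappa\le\jt\tau^\kappa$, and \eqref{kernel} is at most
\[
CM^2\jt t^{-\mu}\jt\tau^{-\beta}.
\]
For $\tau\ge t/2$ choose the largest admissible $\rho$. Then $\kappa=\gamma-\beta$: for $j=0$ this is \eqref{exps}, and for $j=1$ it holds because $\alpha_2-1/2+\beta=d/(2p)=\gamma$ under \asmp{WD}. Since $\mu\le\gamma$, \eqref{kernel} is at most
\[
CM^2\jt{t-\tau}^{\gamma-\mu-\beta}\jt t^{-\gamma}\le CM^2\jt t^{-\mu}\jt{t-\tau}^{-\beta}.
\]
As $\beta>1$, the integral over $[0,t]$ is $O(M^2\jt t^{-\mu})$.
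\end{proof}

\section{Proof of the theorems}\label{end}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
\emph{Global existence.} Lemma \ref{local} provides a unique local solution. As long as it stays in the domain of the coordinates $v$, the quantity $M(T)$ is finite and continuous in $T$. For $M_0$ this holds because $0\le\mu\le\gamma$ and the seminorms in \eqref{M0} are uniformly bounded by $C\norm w_2$. For $\norm z_q$ it follows from \eqref{flow}, because $D_tz=\cO(v)g$ is bounded in $L^1\cap L^2$ on compact time intervals.

By \eqref{data}, $M(0)\ls\eps$. While $M$ is small, Propositions \ref{top}, \ref{Lq} and \ref{low} and the inequality $\norm w_2\le M_0+\norm{\La^\ell w}_2$ give
\[
M\ls\eps+M^{3/2}.
\]
If $\eps$ is small enough, continuity yields $M(T)\ls\eps$ throughout the interval of existence. By Lemma \ref{local} the solution is global, and $\norm{u(t)}_{H^\ell}\ls\eps$ by \eqref{moser}.

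\emph{Decay and dissipation.} For $s\le s_*$ we have $\alpha_2+s/2\le\gamma$. So the bound $M\ls\eps$, with $m=2$ in \eqref{M0}, gives
\begin{equation}\label{wdecay}
\begin{aligned}
\norm{\La^sw}_{H^{\ell-s}}&\ls\eps\jt t^{-\alpha_2-s/2},&&0\le s\le s_*,\\
\norm{\La^sb}_{H^{\ell-s}}&\ls\eps\jt t^{-\alpha_2-(s+1)/2},&&0\le s\le s_*-1.
\end{aligned}
\end{equation}
Next, \eqref{weq}, \eqref{lyap} and \eqref{n2} give
\[
\ddt\int\big((I+\cK)\hat w,\hat w\big)_{\mathbb C}\rmd\xi+c\norm b_2^2+c\int\chi|\hat w|^2\rmd\xi\ls\norm w_2\norm N_2\ls\eps^3\jt t^{-\gamma}.
\]
Integrating in time, and using $\norm{\La^\ell w}_2\ls\eps\jt t^{-\gamma}$ for the high frequencies, we obtain
\begin{equation}\label{wdiss}
\int_0^\infty\Big(\norm b_{H^\ell}^2+\norm{\La w}_{H^{\ell-1}}^2\Big)\rmd t\ls\eps^2 .
\end{equation}

\emph{Return to $\tu$.} Inverting \eqref{coord} gives $\tu^\mC=C_1^{-1}a$ and $\tu^\mD=C_2^{-1}b+\varphi$, where $\varphi=\cO(w)w$. By \eqref{prod}, \eqref{moser}, \eqref{n1} and \eqref{wdecay}, for $s=0$ and $s=s_*-1$,
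\[
\norm{\La^s\varphi}_{H^{\ell-s}}\ls\norm w_\infty\norm{\La^sw}_{H^{\ell-s}}\ls\eps^2\jt t^{-\frac d{2p}-\alpha_2-\frac s2}.
\]
By interpolation, the final bound holds uniformly for $0\le s\le s_*-1$. Since $d/(2p)>1/2$, the function $\varphi$ satisfies the bounds stated for $b$ in \eqref{wdecay} and \eqref{wdiss}. This proves \eqref{T1}--\eqref{T3} with $\eps=\widetilde K_0$ on the right. In Theorem \ref{thm1} we have $q=2$, so $\eps\ls K_0$.
\end{proof}

\appendix

\section{Analytic tools}\label{tools}

\begin{lem}
Let $\sigma\ge0$, let $f,f_1,f_2\in H^\sigma\cap L^\infty$, and let $\Phi$ be smooth with $\Phi(0)=0$. Then
\begin{align}
\norm{\La^\sigma(f_1f_2)}_2&\le C_\sigma\big(\norm{f_1}_\infty\norm{\La^\sigma f_2}_2+\norm{\La^\sigma f_1}_2\norm{f_2}_\infty\big),\label{prod}\\
\norm{\La^\sigma\Phi(f)}_2&\le C_{\sigma,\Phi}\norm{\La^\sigma f}_2\qquad\text{if }\norm f_\infty\le1.\label{moser}
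\end{align}
If $\ell>d/2+1$, $f_1\in H^\ell$ and $f_2\in H^{\ell-1}$, then
\begin{equation}\label{commutator}
\norm{[\La^\ell,f_1]f_2}_2\ls\norm{\nabla f_1}_\infty\norm{\La^{\ell-1}f_2}_2+\norm{\La^\ell f_1}_2\norm{f_2}_\infty .
\end{equation}
\end{lem}

\begin{proof}
The case $\sigma=0$ is immediate. With $(1-\Delta)^{1/2}$ in place of $\La$, \eqref{prod} and \eqref{commutator} are the inequalities of Kato and Ponce \cite[Appendix]{KP}, and \eqref{moser} is the composition estimate \cite[Theorem 2.87]{BCD}. Apply those to the dilated functions $f(\nu\,\cdot)$, $f_1(\nu\,\cdot)$, $f_2(\nu\,\cdot)$, and let $\nu\to\infty$.
\end{proof}

\begin{lem}\label{local}
Assume \asmp{A2}, and let $\ell>d/2+1$. There are $\delta_0,T_0>0$ such that, if $\norm{u_0}_{H^\ell}\le\delta_0$, then \eqref{sys} has a unique solution in $C([0,T_0];H^\ell)\cap C^1([0,T_0];H^{\ell-1})$.
\end{lem}

\begin{proof}
This is the local existence theorem for symmetrizable hyperbolic systems; see \cite{K} and \cite[Chapter 10]{BS}.
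\end{proof}

\end{document}
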